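\documentclass[aps,amssymb,amsmath,prl,twocolumn]{revtex4}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Entanglement versus the Svetlichny nonlocal fraction in $n$-qubit GHZ-class states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate entanglement to genuine multipartite nonlocality in two families of $n$-qubit states without committing to a particular Bell inequality. Our measure is the fraction of runs that no hybrid model of Svetlichny's type can account for, with arbitrarily many projective measurements per party. Generalized GHZ states with tangle $\tau\leq 1/2$ are known to satisfy the Svetlichny inequality. We construct an explicit hybrid model showing that their nonlocal fraction tends to zero as $n$ grows, so the threshold $1/2$ is asymptotically exact for all Bell inequalities at once. The limit is $\sqrt{2\tau}-1$ for $1/2\leq\tau\leq 32/(4+\pi)^2$, and for larger $\tau$ we give asymptotic bounds that differ by less than $0.03$. At fixed $n$, in contrast, sufficiently weakly entangled states of this family are genuinely nonlocal. For maximal slice states the fraction equals $1-\sqrt{1-\tau}$ for every $n\geq3$.
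\end{abstract}

\maketitle

{\it Introduction}:
Correlations among many particles are genuinely nonlocal in the sense of Svetlichny~\cite{Svet} if two groups of parties cannot reproduce them with shared randomness and unlimited communication inside each group. Ghose {\it et al.}~\cite{Ghose} asked how this property depends on entanglement for the generalized GHZ (GGHZ) and maximal slice (MS) states. For $n\geq3$ qubits these are
\begin{align}
\ket{\psi_g}&=\cos\theta_1\ket{0}^{\otimes n}+\sin\theta_1\ket{1}^{\otimes n},\\
\ket{\psi_s}&=\tfrac{1}{\sqrt2}\big[\ket{0}^{\otimes n}+\ket{1}^{\otimes(n-1)}(\cos\theta_3\ket0+\sin\theta_3\ket1)\big],
\end{align}
with $0\leq\theta_1\leq\pi/4$ and $0\leq\theta_3\leq\pi/2$. We write $\tau=\sin^22\theta_1$ and $\tau=\sin^2\theta_3$ respectively; for $n=3$ this is the 3-tangle~\cite{CKW}. Ghose {\it et al.} found that the Svetlichny expression, whose hybrid bound is 4, reaches $S_{\max}=4\sqrt{2\tau}$ on 3-qubit GGHZ states with $\tau\geq1/3$ and $4\sqrt{1+\tau}$ on MS states. GGHZ states with $\tau\leq1/2$ give no violation, and the same threshold holds for the $n$-party inequality~\cite{NSvet,BBGP,SG}. They left open whether another inequality detects these states or a hidden-variable model explains them.

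If signaling inside the groups is forbidden~\cite{Def}, all entangled GGHZ states are genuinely nonlocal~\cite{Chen,Mukherjee}. Li, Scholin and Zhang~\cite{LSZ} recently extended this to every genuinely entangled pure state. For Svetlichny's original definition they showed that certain random pure states have a model across one fixed cut. Their criterion requires every product measurement to steer one qubit to a nearly uniform ensemble, which fails for the two families above.

In this paper we keep Svetlichny's definition and optimize over all inequalities and all projective measurements. The resulting quantity is the nonlocal fraction $q$~\cite{EPR2,Almeida}. We prove that
\begin{align}
\lim_{n\to\infty}q(\psi_g)&=
\begin{cases}
0, & \tau\leq 1/2,\\
\sqrt{2\tau}-1, & 1/2\leq\tau\leq\tau_*,
\end{cases}\label{main}\\
q(\psi_s)&=1-\sqrt{1-\tau}\qquad(n\geq3),\label{ms}
\end{align}
where $\tau_*=32/(4+\pi)^2\approx0.627$. Above $\tau_*$ we obtain bounds that differ by less than $0.03$ and coincide at infinitely many values of $\tau$.

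The second line of Eq.~(\ref{main}) equals $S_{\max}/4-1$. Thus, for large $n$ and $\tau\leq\tau_*$, no inequality with any number of settings certifies appreciably more than Svetlichny's. For MS states, Eq.~(\ref{ms}) is strictly larger than the value $\sqrt{1+\tau}-1$ certified in Ref.~\cite{Ghose} whenever $\tau>0$. The main new ingredient is a hybrid model in which the cut is random. For any given settings a few cuts fail, but their errors are bounded and are diluted by the other cuts.

{\it The nonlocal fraction}:
Let each party choose from a finite list of spin measurements, with outcomes $a_j=\pm1$ and joint distribution $P(a|x)$. A {\it cut} divides the parties into two nonempty groups. A {\it hybrid model} $P_h$ is a mixture of deterministic strategies, with weights independent of the settings. Each strategy has its own cut, and the outcomes of each group are an arbitrary function of that group's settings.

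The hybrid weight of $P$ is the largest $w$ such that some hybrid model satisfies
\begin{equation}
wP_h(a|x)\leq P(a|x)\quad\text{for all }a,x.\label{weight}
\end{equation}
Equivalently, $P=wP_h+(1-w)P'$ for some conditional distribution $P'$. Neither $P_h$ nor $P'$ is required to be nonsignaling. We define $q(\psi)$ as the supremum of $1-w$ over all such experiments on $\ket\psi$.

If an inequality $\sum\beta_{ax}P_h(a|x)\geq1$ with $\beta_{ax}\geq0$ holds for all hybrid models, then $w\leq\sum\beta_{ax}P(a|x)$~\cite{BKP}. By linear programming duality the best inequality attains $w$. Hence $q$ is the largest relative violation of any inequality written in this form.

{\it Chained inequalities}:
Our lower bound uses the multipartite chained inequalities of Aolita {\it et al.}~\cite{Aolita}, whose proof we recall. Fix an integer $N\geq1$. Party $j$ measures in the $xy$-plane at azimuth $k_j\pi/2N$ with $k_j\in\mathbb Z_{4N}$. Here $k_j$ and $k_j+2N$ denote the same measurement with its outcomes exchanged. Draw $k$ uniformly subject to $\sum_jk_j=\pm1$, and count an error when $\prod_ja_j=-1$.

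Given a deterministic strategy, pick parties $i$ and $j$ in different groups. Start from a uniform $k$ with sum $+1$, and alternately lower $k_i$ by 2 and raise $k_j$ by 2, for $2N-1$ moves. If none of the $2N$ settings visited gave an error, the product of the outcomes in the group of $i$ would be the same at the start and at the end. But it is reversed, since $k_i$ has changed by $2N$. Each setting visited is uniform given its sum, so the error probability is at least $1/2N$.

For the GGHZ state the error probability is $[1-\sqrt\tau\cos(\pi/2N)]/2$. Therefore, for every $n$,
\begin{equation}
q(\psi_g)\geq Q_N\equiv1-N\Big(1-\sqrt\tau\cos\frac{\pi}{2N}\Big).\label{chain}
\end{equation}
In particular $Q_1=0$ and $Q_2=\sqrt{2\tau}-1$.

{\it The GGHZ States}:
We now construct the model that gives the matching upper bound. The case $\tau=0$ is trivial, and $q=1$ at $\tau=1$ by Eq.~(\ref{chain}), so let $0<\tau<1$. Put $c=\cos\theta_1$, $s=\sin\theta_1$, $v=2cs=\sqrt\tau$ and $L_0=\ln(c/s)>0$, so that $v\cosh L_0=1$.

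After relabeling outcomes, the direction measured by party $j$ is $(\sech t_j\cos\phi_j,\sech t_j\sin\phi_j,\tanh t_j)$ with {\it tilt} $t_j\geq0$. We may take all tilts finite, since the hybrid models of a finite experiment form a compact set and Eq.~(\ref{weight}) passes to limits. The Born rule gives
\begin{equation}
P(a|x)=\mu v\,[\cosh(L+L_0)+\sigma\cos\phi],\label{born}
\end{equation}
where $L=\sum_ja_jt_j$, $\sigma=\prod_ja_j$, $\phi=\sum_j\phi_j$ and $\mu=\prod_j(2\cosh t_j)^{-1}$. The difficulty is that $P$ vanishes at $L=-L_0$, $\sigma\cos\phi=-1$. By Eq.~(\ref{weight}), the model must respect these zeros exactly in every cut.

We isolate the difficulty in a game for two players who share randomness but cannot communicate. Alice receives $(t,\phi)$ with $t\geq0$ and answers with two signs $(\xi,\sigma)$. The input $(t,\phi+\pi)$ counts as the same input with $\sigma$ reversed. Bob does likewise with primed variables. Their distribution of answers $R$ is compared with the target
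\begin{align}
\Pi&=\frac{vD}{16\cosh t\cosh t'},\label{target}\\
D&=\cosh(\xi t+\xi't'+L_0)+\sigma\sigma'\cos(\phi+\phi').\nonumber
\end{align}
Let $v_*=\sqrt{\tau_*}$ and define
\begin{equation}
w=\begin{cases}
1,& v\leq1/\sqrt2,\\
2-\sqrt2\,v,&1/\sqrt2\leq v\leq v_*,\\
(\pi v/2)\sin\zeta,& v_*\leq v<1.
\end{cases}\label{w}
\end{equation}
In the last line $\zeta\in(0,\pi/4]$ solves $v(\cos\zeta+\zeta\sin\zeta)=1$, with $\zeta=\pi/4$ at $v=v_*$. We first solve the game for $t=0$, then extend the strategy to all inputs, and finally convert it into an $n$-party model.

{\it Step 1. For inputs with $t=0$ there is a strategy with $wR\leq\Pi$.}

Alice's $\xi$ is a fair coin. Summed over $\xi$, the target is $(p_{\xi'}+\gamma\sigma\sigma'\cos\Delta)/4$, where $\Delta=\phi+\phi'$ and
\[
p_\pm=\frac{v\cosh(L_0\pm t')}{2\cosh t'},\qquad\gamma=\frac{v}{2\cosh t'}.
\]
We have $p_++p_-=1$, and $(p_-,\gamma)$ lies in the trapezoid $0\leq\gamma\leq v/2$, $\gamma\leq p_-\leq1-\gamma$. Bob knows this point and the target is affine in it. It is therefore enough to treat the four corners with a common rule for Alice. At the corners with $\gamma=0$, Bob gives the only allowed $\xi'$ and a random $\sigma'$. The other two corners are exchanged by $\xi'\to-\xi'$, so only $p_-=\gamma=v/2$ remains.

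Our strategies are invariant under reversing both $\sigma$ and $\sigma'$. Let $m_\pm(\Delta)$ be the probability that $\xi'=\pm$ and $\sigma\sigma'=-1$. We need, for $0\leq\Delta\leq\pi$,
\begin{equation}
\begin{split}
wm_-&\leq\tfrac v4(1-\cos\Delta),\\
wm_+&\leq\tfrac12(1-v)+\tfrac v4(1-\cos\Delta).
\end{split}\label{need}
\end{equation}
Let $\lambda$ be a shared uniform angle, $\sigma=\sgn\cos(\phi+\lambda)$ and $y=\phi'-\lambda$. Suppose that Bob, with probability $\rho(|\cos y|)$, answers $\sigma'=\sgn\cos y$ together with a given $\xi'$. These answers contribute
\begin{equation}
\frac1\pi\int_0^\Delta\rho(\sin u)\,du\label{arc}
\end{equation}
to $m_{\xi'}$. We use this with $\rho\propto|\cos y|$, the rejection rule of detection-loophole models~\cite{GG}.

First let $v=1/\sqrt2$. Let $F$ be the even function with $F(y+\pi)=-F(y)$ that obeys $F(y)=1$ and $F(\pi/2-y)=6y/\pi-32y^3/\pi^3$ for $0\leq y\leq\pi/4$. It has the sign of $\cos y$, and $|\cos y|\leq|F(y)|\leq1$. Krivine's theorem~\cite{Krivine}, first applied to local models in Ref.~\cite{AGT}, provides real numbers $b_1,b_3,\ldots$ with $\sum|b_k|=1$ and
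\[
\frac{\cos\Delta}{\sqrt2}=\sum_{k\ \rm odd}\frac{b_k}{2\pi}\int_0^{2\pi}\sgn\cos(k\Delta-y)\,F(y)\,dy.
\]
Only the term $k=1$ contains the harmonic $\cos\Delta$, and its coefficient is $b_1$ times a number in $(0,8/\pi^2]$. Hence $b_1\geq\pi^2/(8\sqrt2)>\pi v/4$.

The players share $k$, drawn with probability $|b_k|$. Alice answers $\sgn\cos(k\phi+\lambda)$, and Bob's $\sigma'$ has mean $\sgn(b_k)F(k\phi'-\lambda)$. When $k=1$, he answers $\xi'=-$ and $\sigma'=\sgn\cos y$ with probability $(\pi v/4b_1)|\cos y|$. This probability is at most $|F(y)|$, so it is compatible with the required mean. In all other cases $\xi'=+$. Equation~(\ref{arc}) gives equality in the first line of Eq.~(\ref{need}), and $m_++m_-=(1-v\cos\Delta)/2$ gives equality in the second. Smaller values of $v$ are covered too, because their trapezoids are smaller.

Next let $v\geq v_*$. The players always use $k=1$ and $\sigma'=\sgn\cos y$, and Bob takes $\xi'=-$ with probability $\min\{1,(\pi v/4w)|\cos y|\}$. The first line of Eq.~(\ref{need}) follows from Eq.~(\ref{arc}). The slack $g(\Delta)$ in the second line obeys $g(0)=(1-v)/2$ and
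\[
g'(\Delta)=\min\big\{\tfrac v4\sin\Delta,\ \tfrac v2(\sin\Delta-\sin\zeta)\big\}.
\]
Its minimum is therefore at $\zeta$ or at $\pi$. The equation defining $\zeta$ gives $g(\zeta)=0$. With $(x)_+=\max\{x,0\}$,
\[
g(\pi)=\frac12-\frac1\pi\int_0^\pi\Big(w-\frac{\pi v}4\sin u\Big)_+du.
\]
As $\zeta$ grows, $v$ decreases and $w=(\pi/2)/(\cot\zeta+\zeta)$ increases. So $g(\pi)$ is smallest at $\zeta=\pi/4$, where it equals $1/2-(2\pi-2\sqrt2)/(4+\pi)>0$.

Finally, Eq.~(\ref{need}) is affine in $(v,wm_\pm)$. Mixing the weighted strategies for $1/\sqrt2$ and $v_*$ covers the interval between them.

{\it Step 2. Let $\epsilon>0$ be small and $H=\ln(1/\epsilon)$. There is a strategy for all inputs such that}
\begin{enumerate}
\item[(i)] $\Pi\geq\epsilon^{29}$ {\it wherever} $R>0$;
\item[(ii)] $wR\leq[1+O(\epsilon)]\Pi$ {\it if $t=0$ or $t'\geq4H$};
\item[(iii)] {\it a player whose tilt is at least $4H$ chooses $\sigma$ (or $\sigma'$) by an independent fair coin.}
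\end{enumerate}
Here and below, implied constants and the meaning of ``small'' depend only on $\theta_1$.

Put $h=\pi/\lceil\epsilon^{-5}\rceil$ and $\eta=\epsilon^{10}$. The players share the following independent variables:
\begin{itemize}
\item a uniformly shifted square grid of mesh $h$ in the input plane, where a hat will denote rounding up to the grid;
\item all the randomness of the Step 1 strategy, including Bob's coins and a fair bit that reverses both $\sigma$ and $\sigma'$;
\item a uniform angle $\chi$;
\item a sign $z$, with probabilities $P_+=c^2$ and $P_-=s^2$.
\end{itemize}
We picture Bob's answer as the point $(\xi't',\beta)$ of a cylinder, with $\beta=\phi'$ if $\sigma'=+$ and $\beta=\phi'+\pi$ otherwise. We call $\xi't'$ its {\it level}. Alice's answer is the point $(\xi t,\alpha)$, defined in the same way.

Bob's rule has three zones.

Zone I, $\hat t'\leq H$. He gives the Step 1 answer to $(\hat t',\hat\phi')$, but changes $\xi'=-$ to $+$ in two cases. The first is that his input lies within $\eta$ of a grid line. The second is that, for some grid angle $\hat\phi$, the Step 1 answers to $(0,\hat\phi)$ and $(\hat t',\hat\phi')$ have $\Pi<\epsilon^4$.

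Zone II, $\hat t'>H$ and $t'<3H$. He takes $\xi'=z$ and $\cos(\beta-\chi)\geq0$. As an exception, if $z=-$ and $|\cos(\phi'-\chi)|<\sin\eta$, he takes $\xi'=+$ and $\sin(\beta-\chi)>0$.

Zone III, $t'\geq3H$. He takes $\xi'=z$ and a private fair coin for $\sigma'$.

If $t=0$, Alice gives the Step 1 answer to $(0,\hat\phi)$. For $t>0$ she uses the set $K$ of all points that Bob can output, over all his inputs, given the shared variables. Note that $D=0$ exactly when Bob's point is the {\it mirror} $(-L_0-\xi t,\pi-\alpha)$ of hers. Call her answer {\it safe} if no point of $K$ is closer than $\eta/2$ to its mirror in both coordinates. Call $\xi$ {\it blocked} if neither value of $\sigma$ is safe.

For $t>2H$ she takes $\xi=z$. For $0<t\leq2H$ she draws $\xi$ with probability
\[
f_z(\xi,t)=\frac{e^{z\xi t}}{2\cosh t},
\]
and replaces it by $+$ if it is blocked. In both cases she then picks $\sigma$ uniformly among the safe values.

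We must check that a safe value exists. If $\xi$ is blocked, then $K$ contains two points near the mirror level whose levels differ by less than $\eta$ and whose angles are antipodal up to less than $\eta$. Call this an opposite pair. Its two inputs are closer than $\eta$ in both coordinates, with angles taken modulo $\pi$. There are three cases.

(a) Let $\xi=+$, with $t\leq2H$ or $z=+$. The mirror level is negative, and the nearby points of $K$ are answers with $\xi'=-$ from zones I and II. If one member of an opposite pair came from zone I, its input would be at least $\eta$ from the grid lines. Both inputs would then lie in one cell, on which $\sigma'$ is constant, a contradiction. If both came from zone II, they would lie in the arc $|\beta-\chi|\leq\pi/2-\eta$, which contains no opposite pair. So $\xi$ is not blocked.

(b) Let $\xi=z=-$ and $t>2H$. The mirror level exceeds $H+1$. The only nearby points of $K$ are exceptional answers from zone II, which lie in the arc $|\beta-\chi-\pi/2|<\eta$. Again $\xi$ is not blocked.

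(c) Let $\xi=-$ and $t\leq2H$. Zone III is out of reach. An opposite pair can occur only if the input corresponding to the mirror is within $\eta$ of a grid line, or its angle is within $2\eta$ of $\chi\pm\pi/2$. For either $z$, this has probability $O(\eta/h)=O(\epsilon^5)$. When it happens, Alice falls back on case (a).

Her rule is thus well defined. If $t\geq4H$, then $K$ has no point near the mirror level, so both values of $\sigma$ are safe. Together with the rule for zone III, this proves (iii).

For (i), we first show that $D\geq\eta^2/10$ for every pair of answers that can occur. For $t>0$ this follows from safety. For $t=0$, $D$ is bounded below by a constant if $\xi'=+$ or if Bob is in zone II or III. In the remaining case the rounded inputs have $\Pi\geq\epsilon^4$. At $t=0$, $\Pi$ is uniformly Lipschitz in $t'$, $\phi$ and $\phi'$, so $D\geq\Pi\geq\epsilon^4-O(h)$.

Now $\cosh(\xi t+\xi't'+L_0)\leq1+D$. Hence $\Pi$ is at least a constant times $e^{-2\min\{t,t'\}}D/(1+D)$, and the exponential factor can be dropped when $\xi=\xi'$. Since $\xi=\xi'=z$ when both tilts exceed $4H$, $\Pi$ is at least a constant times $\epsilon^{28}$. This proves (i).

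For (ii), first take $t=0$. Consider the second test in zone I. The condition $\Pi<\epsilon^4$ forces $D=O(\epsilon^4)$, so $\hat\phi+\hat\phi'$ is within $O(\epsilon^2)$ of a multiple of $\pi$. This leaves $O(\epsilon^2/h)$ grid angles. By Step 1, each triggers the test with probability $O(\epsilon^4)$, for a total of $O(\epsilon)$. The first test and the exception in zone II have probabilities $O(\eta/h)$ and $O(\eta)$.

Without these three modifications we would have, for each grid shift, $wR\leq\Pi+O(h)$ in zone I and $R=P_{\xi'}/8=[1+O(\epsilon)]\Pi$ in zones II and III. The modifications move probability $O(\epsilon)$ from $\xi'=-$ to $\xi'=+$. For $\xi'=+$, $\Pi$ is bounded below by a constant, so (ii) holds. For $\xi'=-$ they only lower $R$. Moreover, an answer from zone I survives only if $\Pi\geq\epsilon^4-O(h)$, so the error $O(h)$ is $O(\epsilon)\Pi$. Thus (ii) holds again.

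Now take $t>0$ and $t'\geq4H$, so that $\xi'=z$. The law of $K$ is invariant under $\beta\to\beta+\pi$, so $\sigma$ is unbiased given $z$ and $\xi$. Therefore $R=P_z\Pr(\xi|z)/4$. We have $\Pr(\xi|z)\leq[1+O(\epsilon)]f_z(\xi,t)$. For $t\leq2H$ this follows from (c) and $f_z\geq\epsilon^4/2$, and for $t>2H$ from $f_z(z,t)\geq1-\epsilon^4$.

Every pair of answers that occurs has $z(\xi t+\xi't'+L_0)\geq H$. Keeping the larger exponential in $D$ gives
\[
\Pi\geq\tfrac14(1-2\epsilon)P_zf_z(\xi,t)f_z(z,t').
\]
Since $f_z(z,t')\geq1-\epsilon^8$, this completes (ii).

{\it Step 3. For large $n$ there is a hybrid model with $wP_h\leq[1+o(1)]P$, uniformly in the settings.}

Put $\kappa=\epsilon^{30}$, $m=\lceil\epsilon^{-61}\rceil$ and $J=\lceil\epsilon^{-183}\rceil$, and let $n\geq2m$. Choose a uniformly random set $\mathcal A$ of $m$ parties to play Alice. Its complement $\mathcal B$ plays Bob.

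For a set $G$ of parties, let $L_G,\sigma_G,\phi_G,\mu_G$ be the quantities of Eq.~(\ref{born}) restricted to $G$. Then $\nu_G(a)=\mu_G\cosh L_G(a)$ is a probability distribution, invariant under $a\to-a$. In each pair $\pm a$ fix a representative with $L_G\geq0$. Call $G$ {\it sharp} if $\prod_{j\in G}\sech t_j\leq\epsilon^5$. Call $\mathcal A$ {\it flat} if all its tilts are at most $\kappa/m$; a flat group is not sharp. Each group knows its own type and acts as follows.

A sharp group has $\nu_G(|L_G|<4H)\leq\epsilon^5\cosh4H\leq\epsilon$. It draws a string from $\nu_G$ conditioned on $|L_G|\geq4H$ and plays the game with input $(|L_G|,\phi_G)$. It outputs $\xi$ times the representative of the string and discards $\sigma$.

A group that is not sharp contains a party $j$ with $t_j\leq\kappa$, because $\sech^m\kappa\leq e^{-m\kappa^2/3}\leq\epsilon^5$. It takes the first such $j$, draws a string from $\nu_{G\setminus j}$ and plays with input $(|L_{G\setminus j}|,\phi_G)$. If the group is $\mathcal A$ and is flat, it uses the input $(0,\phi_{\mathcal A})$ instead. It outputs $\xi$ times the representative on $G\setminus j$, and chooses $a_j$ so that $\sigma_G=\sigma$.

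In all cases the output of a group determines its input tilt $t$ and its sign $\xi$, and $|L_G-\xi t|\leq\kappa$. A group that is not sharp draws the required pair of strings with probability at most $4\mu_G\cosh t\cosh^2\kappa$. For a sharp group the probability is at most $2\mu_G\cosh t/(1-\epsilon)$, and by (iii) discarding $\sigma$ supplies another factor of 2. So, for a given cut,
\[
P_{\mathcal A}(a|x)\leq[1+O(\epsilon)]\,16\mu\cosh t\cosh t'\,R,
\]
where $R$ is evaluated at $\sigma=\sigma_{\mathcal A}$ and $\sigma'=\sigma_{\mathcal B}$.

The bracket in Eq.~(\ref{born}) differs from $D$ by at most $(e^{2\kappa}-1)(1+D)$. Where $R>0$, property (i) gives $D\geq\epsilon^{29}$, so this difference is $O(\epsilon)D$. Using Eq.~(\ref{target}), we conclude that $P_{\mathcal A}$ vanishes where $R=0$, and elsewhere
\begin{equation}
wP_{\mathcal A}(a|x)\leq[1+O(\epsilon)]\,\frac{wR}{\Pi}\,P(a|x).\label{ratio}
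\end{equation}
By (ii), $wR/\Pi\leq1+O(\epsilon)$ if $\mathcal A$ is flat or $\mathcal B$ is sharp. By (i), it never exceeds $\epsilon^{-29}$.

Now count the parties with $t_j>\kappa/m$. If there are at least $J+m$ of them, then $\mathcal B$ is sharp for every cut, since $\sech^J(\kappa/m)\leq\epsilon^5$. Otherwise $\mathcal A$ is flat except with probability at most $m(J+m)/n$. Averaging Eq.~(\ref{ratio}) over the cuts gives
\[
wP_h\leq\big[1+O(\epsilon)+O(\epsilon^{-273}/n)\big]P.
\]
The choice $\epsilon=n^{-1/274}$ completes Step 3. We have made no attempt to optimize the exponent.

Combining Step 3 with Eq.~(\ref{chain}) yields
\begin{equation}
\max_{N=1,2,\ldots}Q_N\leq q(\psi_g)\leq1-w+o(1).\label{sandwich}
\end{equation}
The first two lines of Eq.~(\ref{w}) give $1-w=Q_1$ and $1-w=Q_2$, which proves Eq.~(\ref{main}).

For $\tau\geq\tau_*$, $1-w$ is the value of $Q_N$ at the real number $N=\pi/2\zeta\geq2$, where $dQ_N/dN=0$. Equation~(\ref{sandwich}) therefore determines the limit whenever this number is an integer, which happens for a sequence of tangles tending to 1. For all real $N\geq2$,
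\[
\Big|\frac{d^2Q_N}{dN^2}\Big|=\frac{\pi^2v}{4N^3}\cos\frac\pi{2N}<0.22.
\]
Rounding $N$ to the nearest integer shows that the two limiting bounds always differ by less than $0.22/8<0.03$.

{\it Weak entanglement at fixed $n$}:
The limit in Eq.~(\ref{main}) cannot be omitted. We show that, for every $n$,
\begin{equation}
q(\psi_g)\geq s^2(1-5\cdot2^{n-1}s),\label{weak}
\end{equation}
which is positive for small $s>0$. As in Hardy-type arguments~\cite{Hardy,Chen,LSZ}, we bound the contribution of every cut to one common event. Here the event is that all parties measure along $z$ and obtain $-1$.

Fix a cut $\mathcal A|\mathcal B$ and a party $i\in\mathcal A$. In setting $x_k$ of $\mathcal A$, for $0\leq k<N$, party $i$ has tilt $L_0$ and azimuth $(2k+1)\pi/2N$, and the others measure along $x$. In setting $y_k$ of $\mathcal B$, one party measures in the $xy$-plane at azimuth $-k\pi/N$ and the others along $x$. Thus $y_N$ is $y_0$ with one outcome reversed.

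Consider a deterministic strategy in which all of $\mathcal B$ answers $-1$ when all of $\mathcal B$ measures along $z$. If $a_i=+1$ for some $x_k$, the strategy produces one of $N$ events, each of quantum probability $s^4$. Otherwise the chain argument shows that it produces $a_i=\sigma=-1$ for one of the $2N$ settings $(x_k,y_k)$ and $(x_k,y_{k+1})$. By Eq.~(\ref{born}), each of these events has probability $\tau[1-\cos(\pi/2N)]/4\leq\pi^2s^2/8N^2$.

With $N=\lceil1/s\rceil$, such strategies have total weight at most $Ns^4+\pi^2s^2/4N\leq5s^3$ in Eq.~(\ref{weight}). The remaining strategies of all cuts never produce the common event, so their total weight is at most $c^2$. Summing over the $2^{n-1}-1$ cuts gives Eq.~(\ref{weak}).

The same argument limits a model with one fixed cut to the weight $c^2+5s^3$, whatever the value of $n$. For $0<s<1/5$ this is less than 1, so mixing the cuts in Step 3 is essential.

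{\it The MS States}:
Put $r=\sqrt{1-\tau}$ and $\ket{G_\pm}=(\ket0^{\otimes(n-1)}\pm\ket1^{\otimes(n-1)})/\sqrt2$. In a suitable orthonormal basis $\ket{e_\pm}$ of the last qubit,
\begin{equation}
\ket{\psi_s}=\cos\tfrac{\theta_3}2\ket{G_+}\ket{e_+}+\sin\tfrac{\theta_3}2\ket{G_-}\ket{e_-}.\label{schmidt}
\end{equation}
The Bloch vector $\vec r$ of that qubit has length $r$. We show that the hybrid weight reduces to the local content $r$ of the corresponding two-qubit state~\cite{PBG}.

For the model we isolate the last qubit and follow the two-qubit argument of Ref.~\cite{RQ}. Outcome $a$ of the other parties, with probability $p_a$, leaves that qubit in a pure state with Bloch vector $\vec u_a$, and $\sum_ap_a\vec u_a=\vec r$. The Kochen--Specker identity~\cite{KS} for unit vectors reads
\[
\frac{1+\vec u\cdot\vec b}2=\frac1\pi\int_{\vec b\cdot\vec\lambda>0}(\vec u\cdot\vec\lambda)_+\,d^2\lambda,
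\]
where $\vec\lambda$ ranges over the unit sphere.

For $r>0$, draw $\vec\lambda$ with density $(\vec r\cdot\vec\lambda)_+/\pi r$. The last party, measuring along $\vec b$, answers $\sgn(\vec b\cdot\vec\lambda)$. The others answer $a$ with probability proportional to $p_a(\vec u_a\cdot\vec\lambda)_+$. Since $\sum_ap_a(\vec u_a\cdot\vec\lambda)_+\geq(\vec r\cdot\vec\lambda)_+$, we get $rP_h\leq P$. Hence $q\leq1-r$.

For the converse let $0<\tau<1$. The case $\tau=0$ is already settled, and $\tau=1$ is the GHZ state. We combine two tests in one experiment.

In the first test, the last party measures in the basis $\ket{e_\pm}$ and the others measure in the $xy$-plane with total azimuth $\phi$. By Eq.~(\ref{schmidt}), the product of all outcomes has mean $\cos\phi$. Apply the chain argument to the first $n-1$ parties. It bounds the total weight of all cuts that split them by $N[1-\cos(\pi/2N)]$, which tends to zero.

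The second test treats the remaining cut, which isolates the last qubit. On the span of $\ket{G_\pm}$, the product of the first $n-1$ outcomes acts as a spin measurement at angle $\phi$ from the Schmidt axis. Let the last party measure at angle $\phi'$ from its own Schmidt axis, in the matching plane. The correlator is then $\cos\phi\cos\phi'+\sqrt\tau\sin\phi\sin\phi'$.

We use the ladder of Ref.~\cite{PBG}. Define $\omega_k\in(0,\pi)$ by $\cos\omega_k=\tanh k\Lambda$, where $\cosh\Lambda=1/\sqrt\tau$. Assign $\omega_{-N},\ldots,\omega_{N+1}$ alternately to the two groups. Neighboring settings give different results with probability
\[
\tfrac r2[\tanh(k+1)\Lambda-\tanh k\Lambda],
\]
and these probabilities sum to less than $r$. The two end settings give equal results with a probability that tends to zero. Every deterministic strategy produces one of these events, so this cut has weight at most $r+o(1)$.

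Letting $N\to\infty$ in both tests gives $q\geq1-r$, which proves Eq.~(\ref{ms}).

{\it Conclusion}:
We have obtained relations between entanglement and Svetlichny nonlocality that do not depend on a choice of inequality. For GGHZ states with $\tau\leq1/2$, an explicit hybrid model reproduces all projective measurements up to an error that vanishes as $n$ grows. For $\tau>1/2$ no such model exists. The threshold found in Ref.~\cite{Ghose} is therefore, in this limit, a property of the states themselves. MS states behave differently: every one with $\tau>0$ keeps the same positive nonlocal fraction for all $n$.

Our GGHZ model is asymptotic, and the convergence we prove is slow. We have not decided whether an entangled GGHZ state has an exact hybrid model at some finite $n$. If one does, Eq.~(\ref{weak}) shows that genuine nonlocality disappears and then reappears as the entanglement increases. It also remains to close the gap in Eq.~(\ref{sandwich}) above $\tau_*$ and to treat nonprojective measurements.

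\begin{thebibliography}{99}
\bibitem{Svet} G. Svetlichny, Phys. Rev. D {\bf 35}, 3066 (1987).
\bibitem{Ghose} S. Ghose, N. Sinclair, S. Debnath, P. Rungta, and R. Stock, Phys. Rev. Lett. {\bf 102}, 250404 (2009).
\bibitem{CKW} V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A {\bf 61}, 052306 (2000).
\bibitem{NSvet} D. Collins, N. Gisin, S. Popescu, D. Roberts, and V. Scarani, Phys. Rev. Lett. {\bf 88}, 170405 (2002); M. Seevinck and G. Svetlichny, {\it ibid.} {\bf 89}, 060401 (2002).
\bibitem{BBGP} J.-D. Bancal, C. Branciard, N. Gisin, and S. Pironio, Phys. Rev. Lett. {\bf 103}, 090503 (2009).
\bibitem{SG} S. Srivastava and S. Ghose, arXiv:2409.10888.
\bibitem{Def} J.-D. Bancal, J. Barrett, N. Gisin, and S. Pironio, Phys. Rev. A {\bf 88}, 014102 (2013).
\bibitem{Chen} Q. Chen, S. Yu, C. Zhang, C. H. Lai, and C. H. Oh, Phys. Rev. Lett. {\bf 112}, 140404 (2014).
\bibitem{Mukherjee} K. Mukherjee, B. Paul, and D. Sarkar, arXiv:1410.6471.
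\bibitem{LSZ} X. Li, O. Scholin, and Y. Zhang, arXiv:2612.27125.
\bibitem{EPR2} A. Elitzur, S. Popescu, and D. Rohrlich, Phys. Lett. A {\bf 162}, 25 (1992).
\bibitem{Almeida} M. L. Almeida, D. Cavalcanti, V. Scarani, and A. Ac\'in, Phys. Rev. A {\bf 81}, 052111 (2010).
\bibitem{BKP} J. Barrett, A. Kent, and S. Pironio, Phys. Rev. Lett. {\bf 97}, 170409 (2006).
\bibitem{Aolita} L. Aolita, R. Gallego, A. Cabello, and A. Ac\'in, Phys. Rev. Lett. {\bf 108}, 100401 (2012).
\bibitem{GG} N. Gisin and B. Gisin, Phys. Lett. A {\bf 260}, 323 (1999).
\bibitem{Krivine} J.-L. Krivine, Adv. Math. {\bf 31}, 16 (1979). We use the form stated as Theorem 11 in A. Naor, O. Regev, and T. Vidick, arXiv:1210.7656.
\bibitem{AGT} A. Ac\'in, N. Gisin, and B. Toner, Phys. Rev. A {\bf 73}, 062105 (2006).
\bibitem{Hardy} L. Hardy, Phys. Rev. Lett. {\bf 71}, 1665 (1993).
\bibitem{PBG} S. Portmann, C. Branciard, and N. Gisin, Phys. Rev. A {\bf 86}, 012104 (2012).
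\bibitem{RQ} M. J. Renner and M. T. Quintino, Quantum {\bf 7}, 1149 (2023).
\bibitem{KS} S. Kochen and E. P. Specker, J. Math. Mech. {\bf 17}, 59 (1967).
\end{thebibliography}

\end{document}
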